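\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{The Whittaker Plancherel Theorem without a group and a characterization of root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On each $K$--type, the Whittaker Plancherel Theorem gives the spectral resolution of a Schr\"odinger operator whose potential is a sum of exponentials of roots with matrix coefficients. We prove that the direct integral form of the theorem holds for arbitrary exponents and arbitrary Hermitian coefficients, subject only to a coercivity condition. No group, root system or commuting family of operators is needed. We then prove a converse to the Weyl group symmetry of the theorem. In the scalar case, with exponents forming a basis, the eigenfunctions satisfy a functional equation if and only if the exponents are the simple roots of a root system.
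\end{abstract}

\section{Introduction}

Let $G$ be a real reductive group and $\chi$ a generic unitary character of a maximal unipotent subgroup $N_o$. The decomposition of $L^2(N_o\backslash G,\chi)$ is due to Harish-Chandra \cite{HC} and Wallach \cite{WPT}; see also van den Ban \cite{vdB}. In \cite{Bundle} Wallach gives it two forms. One is a space of sections of a Hilbert bundle that are invariant under a Weyl group cocycle. The other, obtained by passing to a fundamental domain, is a direct integral. On a $K$--type the Casimir operator becomes
\[
H=-\tfrac12\Delta+B_0+\sum_{\mu\in S}e^{\mu(x)}B_\mu ,
\]
where $S$ consists of the simple roots and their doubles and the $B_\mu$ are Hermitian matrices. For the trivial $K$--type this is the quantum Toda lattice (\cite{Kos}, \cite{GW}, \cite{STS}, \cite{WToda}). The spectral theory in these papers depends on the group, or on the commuting operators that it supplies. The purpose of this paper is to find out how much of the theorem is really a consequence of the group.

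The first answer is that the direct integral is not. Let $S$ be any finite set of non-zero linear forms, and let the $B_\mu$ be any Hermitian matrices satisfying the coercivity condition (\ref{coercive}). The faces $F$ of the cone $\{x\mid\mu(x)\le0,\ \mu\in S\}$ take the place of the standard parabolic subgroups. Each face has an operator $H^F$, in fewer variables, which takes the place of the Levi factor. Theorem \ref{Plancherel} diagonalizes $H$ by a canonical unitary map onto
\[
\bigoplus_F L^2(F)\otimes(\text{discrete spectrum of }H^F).
\]
In the group case this gives a short new proof of the reduction of the Whittaker Plancherel Theorem to the discrete spectra of Levi subgroups (Section \ref{groups}). That proof uses neither Harish-Chandra's Plancherel Theorem nor Jacquet integrals.

The second answer is that the Weyl group symmetry forces the existence of the group. Take $H=-\frac12\Delta+\sum_{\alpha\in\Pi}c_\alpha e^{2\alpha}$, with $\Pi$ any basis and $c_\alpha>0$. Theorem \ref{Plancherel} gives two complete families of eigenfunctions, parametrized by a cone and by its negative. Theorem \ref{Converse} says that they agree up to scalars and a change of parameter if and only if $\Pi$ is a system of simple roots. For example, the open Toda chain with three or more particles is asymptotically complete for all masses, and it scatters without diffraction only when the masses are equal. It is not enough that the walls of the cone generate a finite reflection group. The integrality of the Cartan numbers comes from the zeros of $1/\Gamma$ in the Mellin transform of a product of two Bessel functions.

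The closest earlier results are in classical mechanics. Gutkin \cite{Gut} proposed that the asymptotic velocities integrate every such ``cone potential'', and results of this kind were proved by several authors (see Gorni and Zampieri \cite{GZ}). Corollary \ref{scalar} is a quantum counterpart. Adler and van Moerbeke \cite{AvM} and Kozlov and Treshchev \cite{KT} derived Cartan integrality from algebraic or polynomial integrability. The hypothesis of Theorem \ref{Converse} is purely spectral. The principle that absence of diffraction should be equivalent to integrability goes back to McGuire \cite{McG} and Sutherland \cite{Suth}. For scattering by potentials that decay in cones see also \cite{BM}.

The proof of Theorem \ref{Plancherel} adapts the theory of the quantum $N$--body problem \cite{SS}. The convex function and the asymptotic velocity come from the work of Graf \cite{Graf}, Yafaev \cite{Yaf} and Derezi\'nski (see \cite{DG}). The comparison of two evolutions is that of Deift and Simon \cite{DS}, and Section \ref{discrete} is in the spirit of Enss \cite{Enss}. Scattering theory has been applied to related Plancherel problems in \cite{MV}, \cite{Cano} and \cite{SV}. The proof of Theorem \ref{Converse} continues the diffraction amplitude to complex angles and finds a pole. It uses complex translations, as in \cite{AH}.

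\section{Notation}

Let $\fa$ be an $n$--dimensional real vector space with inner product $(\ ,\ )$, extended bilinearly to $\fa_{\mathbb C}$. We write $\mu(x)=(\mu,x)$ and $p=-i\nabla$. The derivative in the direction $\mu$ is $\partial_\mu$, the Hessian of $f$ is $f''$, and
\[
f^\vee(x)=(2\pi)^{-n/2}\int e^{i(\xi,x)}f(\xi)\,d\xi .
\]
The letters $c$ and $\delta$ denote positive constants that may change from line to line.

Let $E$ be a finite dimensional Hilbert space and $\mathcal H=L^2(\fa,E)$. Let $S\subset\fa-\{0\}$ be finite and let $B_0$ and $B_\mu$, $\mu\in S$, be Hermitian operators on $E$. Set
\[
V=B_0+\sum_{\mu\in S}e^\mu B_\mu,\qquad \Theta=1+\sum_{\mu\in S}e^\mu,\qquad H=\tfrac12|p|^2+V.
\]
We call $H$ a \emph{Toda operator} if there are $c_0,c_1>0$ such that
\begin{equation}\label{coercive}
V(x)+c_0\ge c_1\Theta(x),\qquad x\in\fa .
\end{equation}
This is assumed throughout. It holds, for instance, if all $B_\mu$ are positive definite. Since $V$ is smooth and bounded below, $H$ is essentially self-adjoint on $C_c^\infty(\fa,E)$. Let $\mathcal H^\infty$ be the intersection of the domains of the powers of $H$, with the norms $\|u\|_N=\|(H+c_0)^Nu\|$. Let $\mathcal A$ be the algebra of differential operators whose coefficients, and each derivative of whose coefficients, are $O(\Theta^k)$ for some $k$.

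\begin{lemma}\label{smooth}
$\mathcal H^\infty$ is the Fr\'echet space of all $u$ such that $\Theta^kDu\in\mathcal H$ for all $k$ and all constant coefficient differential operators $D$. Hence if $A\in\mathcal A$ there are $c,N$ such that $\|Ae^{-itH}u\|\le c\|u\|_N$ for all $t$.
\end{lemma}

\begin{proof}
Let $u$ be in the domain of $H$ and let $w=\min(\Theta,L)^s$, $s\ge0$. Then
\[
\operatorname{Re}\langle Hu,w^2u\rangle=\tfrac12\|\nabla(wu)\|^2+\langle(V-\tfrac12|\nabla w|^2w^{-2})wu,wu\rangle .
\]
As $|\nabla w|\le csw$, (\ref{coercive}) gives $\|\Theta^{1/2}wu\|\le c_s(\|wHu\|+\|u\|)$, with $c_s$ independent of $L$. Let $L\to\infty$. Induction on the integer $2s$ shows that $\Theta^su\in\mathcal H$ for all $u\in\mathcal H^\infty$. Each derivative of $V$ is $O(\Theta)$, and $\Theta$ varies by a bounded factor on unit balls. So the interior elliptic estimates for $\Delta u=2(Vu-Hu)$ give the bounds on the derivatives of $u$, by induction on their order. The opposite inclusion is clear, and the open mapping theorem identifies the topologies.
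\end{proof}

Let $\bar C=\{x\mid\mu(x)\le0,\ \mu\in S\}$. A \emph{face} is a non-empty set of the form
\[
F=\{x\mid\mu(x)=0\text{ for }\mu\in S_F,\ \mu(x)<0\text{ for }\mu\in S-S_F\},\qquad S_F\subset S.
\]
The faces partition $\bar C$. Let $\fa^F$ be the span of $S_F$ and $\fa_F$ its orthogonal complement, so that $F$ is open in $\fa_F$. Write $p=p_F+p^F$ accordingly. Set
\[
V_F=B_0+\sum_{\mu\in S_F}e^\mu B_\mu,\qquad H^F=\tfrac12|p^F|^2+V_F,\qquad H_F=\tfrac12|p_F|^2+H^F .
\]
Here $H^F$ acts on $L^2(\fa^F,E)$ and $H_F$ acts on $\mathcal H$. Both are Toda operators, as one sees by evaluating (\ref{coercive}) at $x+sv$ with $v\in F$ and $s\to\infty$. Let $\mathcal D_F\subset L^2(\fa^F,E)$ be the closed span of the eigenvectors of $H^F$. The set $O_F=\{x\mid\mu(x)<0,\ \mu\in S-S_F\}$ is an open neighborhood of $F$.

\section{The asymptotic velocity}

We say that a real valued $J\in C_c^\infty(\fa)$ is \emph{adapted} if, for each $\mu\in S$, $\partial_\mu J$ vanishes near the hyperplane $\mu=0$. The two facts that we need about these functions are proved in the Appendix.

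\begin{proposition}\label{limits}
Let $J$ be adapted and let each of $H_1,H_2$ be $H$ or $H_F$. If $H_1\ne H_2$ assume that $\supp J\subset O_F$. Then $e^{itH_2}J(x/t)e^{-itH_1}$ converges strongly as $t\to+\infty$.
\end{proposition}

\begin{proof}
Let $R$ be the function attached to $J$ in Lemma \ref{convex}. For $f=R$ or $J$ set $\tilde f=f-x\cdot\nabla f$ and
\[
A_f(t)=\tilde f(x/t)+\tfrac12\big(p\cdot\nabla f(x/t)+\nabla f(x/t)\cdot p\big).
\]
With $\mathbf D=\partial_t+i[H,\ ]$, a calculation gives $\mathbf D(tf(x/t))=A_f$ and
\begin{equation}\label{second}
\mathbf DA_f=\frac1t\Big(p-\frac xt\Big)\cdot f''\Big(\frac xt\Big)\Big(p-\frac xt\Big)-\frac{(\Delta^2f)(x/t)}{4t^3}-\sum_{\mu}(\partial_\mu f)\Big(\frac xt\Big)e^\mu B_\mu .
\end{equation}
The term indexed by $\mu$ vanishes unless $|\mu(x)|\ge\delta t$, and then $e^\mu\le e^{-\delta t}\Theta^2$. Let $u\in\mathcal H^\infty$ and $u_t=e^{-itH}u$. We have $|\langle A_Ru_t,u_t\rangle|\le c\|u\|_N^2$ for $t\ge1$. So integration of (\ref{second}) and Lemma \ref{smooth} yield
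\[
\int_1^\infty q_t(u_t)\,dt\le c\|u\|_N^2,\qquad q_t(u)=\frac1t\Big\langle R''\Big(\frac xt\Big)\Big(p-\frac xt\Big)u,\Big(p-\frac xt\Big)u\Big\rangle\ge0 .
\]
The same holds for $H_F$.

Now let $u_t=e^{-itH_1}u$ and $v_t=e^{-itH_2}v$, with $u,v$ smooth vectors for the respective operators. The potentials of $H_1$ and $H_2$ differ by $O(e^{-\delta t})$ on the support of $J(x/t)$. Since $-R''\le J''\le R''$, (\ref{second}) implies
\[
\Big|\frac d{dt}\langle A_Ju_t,v_t\rangle\Big|\le q_t(u_t)^{1/2}q_t(v_t)^{1/2}+ct^{-3}\|u\|_N\|v\|_N .
\]
Thus $e^{itH_2}A_Ju_t$ is Cauchy for the norm $\|(H_2+c_0)^{-N}\cdot\|$. It is bounded for the norm $\|(H_2+c_0)^{N}\cdot\|$, by Lemma \ref{smooth}, since the two weights $\Theta$ are comparable on the support of $J(x/t)$. Hence it converges in $\mathcal H$. Finally,
\[
\frac d{dt}\big(t\,e^{itH_2}J(x/t)u_t\big)=e^{itH_2}A_Ju_t+O(te^{-\delta t}),
\]
so $e^{itH_2}J(x/t)u_t$ has the same limit.
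\end{proof}

\begin{corollary}\label{velocity}
There is a vector $P^+$ of commuting self-adjoint operators, with joint spectrum in $\bar C$ and commuting with $H$, such that
\[
h(P^+)=\lim_{t\to+\infty}e^{itH}h(x/t)e^{-itH}
\]
strongly for all $h\in C_0(\fa)$.
\end{corollary}

\begin{proof}
By Lemma \ref{bumps} the limit exists for all $h$. It defines a $*$--representation $\pi$ of $C_0(\fa)$ that commutes with $e^{isH}$. Let $h\in C_c^\infty(\fa)$, $h(0)=1$, $u\in\mathcal H^\infty$ and $L,T\ge1$. Then $\|[H,h(x/LT)]u_t\|\le c/LT$. Integrating over $0\le t\le T$ and letting $T\to\infty$ gives $\|\pi(h(\cdot/L))u-u\|\le c/L$. So $\pi$ is non-degenerate, and it defines $P^+$. If $\mu\ge\delta$ on $\supp h$ then $\|h(x/t)u_t\|\le ce^{-\delta t}\|\Theta u_t\|\to0$. This locates the spectrum.
\end{proof}

Applying this to the complex conjugate of $H$, we obtain the corresponding limit $P^-$ for $t\to-\infty$. Its spectrum is in $-\bar C$. When another Toda operator is meant we display it in brackets. Since $e^{it|p|^2/2}(x/t)e^{-it|p|^2/2}=p+x/t$, we have
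\begin{equation}\label{product}
P^\pm[H_F]=p_F+P^\pm[H^F].
\end{equation}

\section{The discrete spectrum\label{discrete}}

Set $Q=|p|^2-x\cdot\nabla V$. Since $x\cdot\nabla V=\sum\mu e^\mu B_\mu$, we have $Q\in\mathcal A$. Let $Q^F$ be the corresponding operator for $H^F$. For a fixed $u\in\mathcal H^\infty$ put
\[
\omega_T(A)=\frac1T\int_0^T\langle Au_t,u_t\rangle\,dt .
\]

\begin{lemma}\label{virial}
If $u\in\mathcal H^\infty$ and $P^+u=0$ then $\omega_T(Q)\to0$ as $T\to\infty$. In particular $\langle Qu,u\rangle=0$ if $u$ is an eigenvector of $H$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\fa)$ be radial and equal to $|x|^2/2$ on the unit ball. Let $A=i[H,L^2f(x/L)]$ and $Q_L=i[H,A]$, with $L\ge1$. Then $|\langle Au_t,u_t\rangle|\le cL$, so $|\omega_T(Q_L)|\le cL/T$. Since $f$ is radial, the potential term of $Q_L$ is a bounded multiple of $x\cdot\nabla V$. Thus $\|Q_Lu_t\|$ is bounded uniformly in $L$ and $t$. Also $Q_L=Q$ for $|x|<L$. Taking $L=\varepsilon T$ we find
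\[
|\omega_T(Q)|\le c\varepsilon+\frac cT\int_0^T\|1_{|x|\ge\varepsilon t}\,u_t\|\,dt .
\]
The integrand tends to $0$ because $P^+u=0$. Eigenvectors clearly satisfy the hypotheses.
\end{proof}

\begin{proposition}\label{zero}
The kernel of $P^+$ is the closed span of the eigenvectors of $H$.
\end{proposition}

\begin{proof}
Let $u$ be a unit vector in $\ker P^+$ whose spectral measure for $H$ has compact support. It is enough to show that this measure is purely atomic.

Choose $T_j\to\infty$ so that, for each $\mu\in S$, the distribution $m_{\mu,j}$ of $\mu(x)$ in the state $\omega_{T_j}$ has a vague limit $m_\mu$. Choose $L_j\to\infty$ so slowly that $m_{\mu,j}([-2L_j,2L_j])\to m_\mu(\mathbb R)$. The restrictions of the $m_{\mu,j}$ to these intervals then form a tight sequence. Take smooth real $\theta_0,\theta_1$ with $\theta_0^2+\theta_1^2=1$, $\theta_0=1$ on $[-1,1]$ and $\supp\theta_0\subset[-2,2]$. For $I\subset S$ set
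\[
\theta_{I,j}=\prod_{\mu\in I}\theta_0(\mu/L_j)\prod_{\mu\in S-I}\theta_1(\mu/L_j),\qquad \omega_{I,j}(A)=\omega_{T_j}(\theta_{I,j}A\theta_{I,j}).
\]
If $A\in\mathcal A$ then $\omega_{I,j}(A)$ is bounded and $\omega_{T_j}(A)=\sum_I\omega_{I,j}(A)+O(1/L_j)$.

Suppose that $\omega_{I,j}(1)$ does not tend to $0$. By tightness and the boundedness of $\omega_{I,j}(\Theta)$, there is a sequence of points on which the $\mu\in I$ are bounded and the other $\mu$ tend to $-\infty$. Projecting these points to $I^\perp$, we see that $I=S_F$ for a face $F$. The remaining $I$ contribute $o(1)$ by the Schwarz inequality. We write $\omega_{F,j}$ and $\theta_{F,j}$ when $I=S_F$. On the support of $\theta_{F,j}$,
\begin{equation}\label{small}
(1+|\mu|)e^\mu\le ce^{-L_j/2}\Theta^2,\qquad\mu\notin S_F .
\end{equation}

Define positive trace class operators $M_{F,j}$ on $L^2(\fa^F,E)$ by $\tr(M_{F,j}A)=\omega_{F,j}(1\otimes A)$. Their position distributions are tight, and the expectation of each power of $H^F$ is bounded. By Rellich's theorem we may pass to a subsequence so that $M_{F,j}\to M_F$ in trace norm. The bounds on the higher moments and Lemma \ref{smooth} then give $\tr(M_{F,j}A)\to\tr(M_FA)$ for $A=Q^F$ and $A=(H^F)^k$.

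Let $A$ be an operator of rank one formed from two elements of $C_c^\infty(\fa^F,E)$. We have $\omega_{T_j}([H,\theta_{F,j}A\theta_{F,j}])=O(1/T_j)$, the commutator being taken as a form. By (\ref{small}), $\theta_{F,j}Hu_t=H_F\theta_{F,j}u_t+o(1)$ uniformly in $t$. As $p_F$ commutes with $A$, it follows that $\tr(M_F[H^F,A])=0$. Since $C_c^\infty$ is a core, $M_F$ commutes with $H^F$. Being of trace class, $M_F$ is therefore a positive combination of projections on eigenvectors of $H^F$. Lemma \ref{virial} for $H^F$ gives $\tr(M_FQ^F)=0$.

Now Lemma \ref{virial} for $H$ and (\ref{small}) imply
\[
0=\lim_j\omega_{T_j}(Q)=\lim_j\sum_F\omega_{F,j}(|p_F|^2+Q^F)=\lim_j\sum_F\omega_{F,j}(|p_F|^2).
\]
Hence, by the Schwarz inequality, $\omega_{F,j}(H_F^k)-\omega_{F,j}((H^F)^k)\to0$. So
\[
\langle H^ku,u\rangle=\lim_j\omega_{T_j}(H^k)=\sum_F\tr\big(M_F(H^F)^k\big),\qquad k\ge0 .
\]
The right hand side is the moment sequence of a purely atomic positive measure. A compactly supported measure is determined by its moments.
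\end{proof}

\section{The Plancherel Theorem for Toda operators}

For $f\in L^2(\pm F)$ let $f^\vee$ be its inverse Fourier transform on $\fa_F$. If $F=\{0\}$ then $L^2(F)$ means $\mathbb C$.

\begin{theorem}\label{Plancherel}
Let $H$ be a Toda operator. For each face $F$ the limits
\[
\Omega_F^\pm(f\otimes\phi)=\lim_{t\to\pm\infty}e^{itH}e^{-itH_F}(f^\vee\otimes\phi),\qquad f\in L^2(\pm F),\ \phi\in\mathcal D_F,
\]
exist. For each sign their sum is a unitary isomorphism
\[
\Omega^\pm:\bigoplus_FL^2(\pm F)\otimes\mathcal D_F\longrightarrow L^2(\fa,E)
\]
which carries $\frac12|\xi|^2+H^F$ to $H$ and $\xi$ to $P^\pm$. In particular $H$ has no singular continuous spectrum.
\end{theorem}

\begin{proof}
We treat the upper sign. By (\ref{product}) and Proposition \ref{zero} for $H^F$, the Fourier transform on $\fa_F$ identifies $L^2(F)\otimes\mathcal D_F$ with the range of $1_F(P^+[H_F])$.

Let $Z\subset F$ be compact. By Lemma \ref{bumps} there is an adapted $J$, supported in $O_F$, with $J=1$ on $Z$. Let $(H_1,H_2)$ be $(H_F,H)$ or $(H,H_F)$, and let $u$ be in the range of $1_Z(P^+[H_1])$. Then $(1-J(x/t))e^{-itH_1}u\to0$. So $e^{itH_2}e^{-itH_1}u$ converges by Proposition \ref{limits}. By density the limit exists on the range of $1_F(P^+[H_1])$. It is an isometry, it intertwines $e^{isH_1}$ with $e^{isH_2}$, and by Corollary \ref{velocity} it intertwines $P^+[H_1]$ with $P^+[H_2]$. The two isometries are inverse to each other. Thus $\Omega_F^+$ maps onto the range of $1_F(P^+)$. These projections add up to $1_{\bar C}(P^+)=1$.
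\end{proof}

The unitarity of $\Sc=(\Omega^+)^{-1}\Omega^-$ is the analogue of the Maass--Selberg relations. We next write the theorem as an eigenfunction expansion. Let $\{\phi_{F,j}\}$ be an orthonormal basis of $\mathcal D_F$ with $H^F\phi_{F,j}=\lambda_{F,j}\phi_{F,j}$.

\begin{corollary}\label{expansion}
For almost all $\xi\in\pm F$ there is a smooth solution $\Psi^\pm_{F,j}(\xi)$ of $H\Psi=(\frac12|\xi|^2+\lambda_{F,j})\Psi$ such that, for $u\in C_c^\infty(\fa,E)$, the components of $(\Omega^\pm)^{-1}u$ are the functions $\langle u,\Psi^\pm_{F,j}(\xi)\rangle$. Thus
\[
\|u\|^2=\sum_F\sum_j\int_{\pm F}|\langle u,\Psi^\pm_{F,j}(\xi)\rangle|^2d\xi .
\]
\end{corollary}

\begin{proof}
For a ball $Z$ and large $N$, $(H+c_0)^{-N}1_Z$ is of Hilbert--Schmidt class by Lemma \ref{smooth}. Hence each component of $(\Omega^\pm)^{-1}$ has a locally square integrable kernel. Test the intertwining relation on a countable dense subset of $C_c^\infty$ and use elliptic regularity.
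\end{proof}

\begin{corollary}\label{scalar}
Let $E=\mathbb C$ and $V=\sum c_\mu e^\mu$ with all $c_\mu>0$. Let $C$ be the relative interior of $\bar C$. Then $\mathcal D_F=0$ for $F\ne C$, and $\mathcal D_C=L^2(\fa^C)$. In particular, if $S$ lies in an open half space then $\Omega^\pm:L^2(\pm C)\to L^2(\fa)$ is unitary and $H=\frac12|P^\pm|^2$.
\end{corollary}

\begin{proof}
Let $F\ne C$ and let $v$ be the projection to $\fa^F$ of a point of $C$. Then $\partial_vV_F<0$ everywhere, whereas an eigenvector $\phi$ of $H^F$ satisfies $\langle(\partial_vV_F)\phi,\phi\rangle=\langle[\partial_v,H^F]\phi,\phi\rangle=0$. So $\mathcal D_F=0$. Suppose next that $x\in\fa^C$ and $\mu(x)\le0$ for all $\mu\in S_C$. Adding a large multiple of a point of $C$ moves $x$ into $\bar C\subset\fa_C$, so $x=0$. Hence $V_C\to\infty$ on $\fa^C$ and $H^C$ has compact resolvent.
\end{proof}

\section{The case of a real reductive group\label{groups}}

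In this section we use the notation of \cite{Bundle} for $G$ and its standard parabolic subgroups. Identify $L^2(N_o\backslash G,\chi)$ with $L^2(\fa_o,L^2(K))$ by $f\mapsto e^{-\rho_o(x)}f(\exp(x)k)$. Let $E$ be an isotypic component of $L^2(K)$ and $\Pi$ the set of simple roots. The usual radial component formula shows that $-\frac12$ times the Casimir operator acts on $L^2(\fa_o,E)$ by
\[
H=\tfrac12|p|^2+B_0+\sum_{\alpha\in\Pi}(e^\alpha B_\alpha+c_\alpha e^{2\alpha}).
\]
Here $B_0$ is independent of $\chi$, $B_\alpha$ is linear in the restriction of $d\chi$ to the root space of $\alpha$, and $c_\alpha$ is a positive multiple of the squared norm of that restriction. So (\ref{coercive}) holds for generic $\chi$. The faces are the negative chambers $F_P\subset\fa_P$. The operator $H_{F_P}$ is the one attached to the character $\chi_P$ that is trivial on $N_P$ and equal to $\chi$ on $N_o\cap M_P$. Let $\sigma_P$ be the closed span of the eigenvectors of the Casimir operator in $L^2(N_o\cap M_P\backslash{}^oM_P,\chi)$.

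\begin{corollary}
The operators $\Omega^+$ define an equivalence of representations of $G$,
\[
\bigoplus_P\int_{F_P}^\oplus\operatorname{Ind}_P^G(\sigma_P\otimes e^{i\xi})\,d\xi\ \cong\ L^2(N_o\backslash G,\chi).
\]
\end{corollary}

\begin{proof}
Let $F=F_P$. By induction in stages, the summand for $P$ is the subrepresentation of $L^2(N_o\backslash G,\chi_P)$ whose $K$--isotypic components are the spaces $L^2(F)\otimes\mathcal D_F$. So only the equivariance of $\Omega_F^+$ has to be checked. On $L^2(\fa_o\times K)$ the actions of $g\in G$ attached to $\chi$ and to $\chi_P$ differ by multiplication by a function $m_g$ of modulus one, and $|m_g-1|\le c\sum_{\alpha\in\Pi-S_F}e^\alpha$. For $v$ in the summand, $(m_g-1)e^{-itH_F}v\to0$ as $t\to+\infty$, since the asymptotic velocity of $v$ lies in $F$. The two actions commute with $e^{itH}$ and $e^{itH_F}$ respectively, and the assertion follows.
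\end{proof}

This decomposition is known. The determination of $\sigma_P$ in terms of square integrable representations is in \cite{WPT} and is not reproved here.

\section{Reflections in the walls}

For the rest of the paper $E=\mathbb C$, $\Pi$ is an arbitrary basis of $\fa$ and $V=\sum_{\alpha\in\Pi}c_\alpha e^{2\alpha}$ with $c_\alpha>0$. After a translation we may assume that
\[
V=\sum_{\alpha\in\Pi}V_\alpha,\qquad V_\alpha=\tfrac12|\alpha|^2e^{2\alpha}.
\]
Corollary \ref{scalar} applies to $H$, to each $H^F$ and to each $H_F$. The open cones for $H$ and $H_F$ are denoted by $C$ and $C_F$.

Let $s_\alpha$ be the reflection in $\alpha$. For $\nu\in\fa_{\mathbb C}$ put $z=z_\alpha(\nu)=(\nu,\alpha)/|\alpha|^2$ and
\[
r_\alpha(\nu)=4^z\frac{\Gamma(z)}{\Gamma(-z)},\qquad \psi_\alpha(\nu)=\frac{2^{1+z}}{\Gamma(-z)}K_z(e^\alpha)e^{\nu-z\alpha},
\]
where $K_z$ is Macdonald's Bessel function. Then $\psi_\alpha(\nu)$ is an eigenfunction of $\frac12|p|^2+V_\alpha$ with eigenvalue $-\frac12(\nu,\nu)$. If $z\notin\mathbb Z$ then
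\begin{equation}\label{bessel}
\psi_\alpha(\nu)=e^\nu\Phi_z(e^{2\alpha})+r_\alpha(\nu)e^{s_\alpha\nu}\Phi_{-z}(e^{2\alpha}),
\end{equation}
with $\Phi_z$ entire and $\Phi_z(0)=1$. Define a unitary involution of $L^2(\fa)$ by
\[
(\R_\alpha g)(s_\alpha\xi)=r_\alpha(i\xi)g(\xi).
\]
Put $\zeta_\alpha=\exp(-e^{2\alpha})$. If $g$ is smooth with compact support off the wall $\alpha=0$ then (\ref{bessel}) gives
\begin{equation}\label{packet}
(2\pi)^{-n/2}\!\int\psi_\alpha(i\xi)g(\xi)\,d\xi=\zeta_\alpha\,(g+\R_\alpha g)^\vee+\int e^{i(\xi,x')}\rho(\xi,\alpha(x))g(\xi)\,d\xi .
\end{equation}
Here $x'$ is the projection of $x$ on the wall, and all derivatives of $\rho(\xi,u)$ are $O(e^{-|u|})$.

Let $F$ be a face and $a\in F$. Consider the billiard path in $\bar C$, for $t\ge0$, that leaves $a$ with velocity $v\in C_F$. We call it \emph{regular} if it has finitely many reflections, each at a point lying in only one wall, and its final velocity is in $C$. This is an open condition on $v$. The number of reflections in a polyhedral cone is bounded (Sinai \cite{Sinai}). Unfolding the path therefore shows that it is regular for all $v$ outside finitely many hyperplanes. The same applies to $t\le0$, with $-C_F$ and $-C$. Let $T_s$ be translation by $sa$ and $e_s(\xi)=e^{-is(a,\xi)}$, so that $T_sf^\vee=(e_sf)^\vee$.

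\begin{lemma}\label{billiard}
Suppose that the path from $a$ with velocity $v$, for $\pm t\ge0$, is regular and meets the walls $\alpha_1,\dots,\alpha_k$ in this order. If $f\in L^2(\fa)$ is supported in a sufficiently small neighborhood of $v$ then
\[
\lim_{s\to\infty}\big\|T_s\Omega^\pm[H_F]f-\Omega^\pm\R_{\alpha_k}\cdots\R_{\alpha_1}(e_sf)\big\|=0 .
\]
\end{lemma}

\begin{proof}
We take the upper sign and may assume that $f$ is smooth. Choose times $0<\tau_0<\dots<\tau_k$ such that the $j$-th reflection occurs strictly between $\tau_{j-1}$ and $\tau_j$. Let $\phi_j(t)$ be the free evolution of $(\R_{\alpha_j}\cdots\R_{\alpha_1}e_sf)^\vee$. Its Fourier transform has the form
\[
e^{-is(b,\xi)-it|\xi|^2/2}g(\xi),
\]
with $b$ and $g\in C_c^\infty$ independent of $s$. Let $J\in C_c^\infty$ be $1$ near $\supp g$ and have slightly larger support. Integration by parts in $\xi$ shows that $(1-J((x-sb)/t))\phi_j(t)$ is $O(t^{-N})$ in every Sobolev norm, for every $N$, uniformly in $s$. Hence
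\begin{equation}\label{cook}
\|(i\partial_t-H)J((x-sb)/t)\phi_j(t)\|\le ct^{-2}
\end{equation}
as long as $t\ge1$ and all $\alpha\in\Pi$ are at most $-\delta t$ on $sb+t\supp J$. This holds for $j=0$ and $t\le s\tau_0$, and for $j=k$ and $t\ge s\tau_k$.

Put $u(t)=e^{-itH}T_s\Omega^+[H_F]f$. The operators $T_s^{-1}HT_s$ converge to $H_F$ on the core $C_c^\infty$. So for fixed $t$, $T_s^{-1}u(t)\to e^{-itH_F}\Omega^+[H_F]f$. Take $t$ large and fixed, and integrate (\ref{cook}) from $t$ to $s\tau_0$. This gives $u(s\tau_0)=\phi_0(s\tau_0)+o(1)$.

Next apply (\ref{packet}), with $\alpha=\alpha_j$, to the Fourier transform of $\phi_{j-1}(t)$. The result solves the Schr\"odinger equation for $\frac12|p|^2+V_\alpha$. For $s\tau_{j-1}\le t\le s\tau_j$ integrate by parts in $\xi$. Up to $O(s^{-N})$ in every Sobolev norm, the three terms of (\ref{packet}) are supported within $\varepsilon s$ of the following sets, for any fixed $\varepsilon>0$: the points $sb+t\xi$, $\xi\in\supp g$, at which $\alpha\le\varepsilon s$; the mirror images of those at which $\alpha\ge-\varepsilon s$; and those at which $|\alpha|\le\varepsilon s$. Thus this solution agrees with $\phi_{j-1}$ at time $s\tau_{j-1}$ and with $\phi_j$ at time $s\tau_j$, up to $O(s^{-N})$. In between it is concentrated at distance at least $\delta s$ from the other walls. After multiplication by a cutoff in $x/s$ it solves the equation for $H$ up to $O(s^{-N})$. By induction, $u(s\tau_k)=\phi_k(s\tau_k)+o(1)$. Integration of (\ref{cook}) from $s\tau_k$ to $\infty$ completes the proof.
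\end{proof}

We say that $H$ is \emph{without diffraction} if $P^+$ and $P^-$ commute. By Corollary \ref{scalar}, the bounded Borel functions of $P^-$ form a maximal abelian algebra. So the condition means that $P^+=\sigma(P^-)$ for a Borel map $\sigma:-C\to C$. That is,
\begin{equation}\label{point}
g\,\Sc f=\Sc\big((g\circ\sigma)f\big)\quad\text{for all bounded Borel }g\text{ and all }f\in L^2(-C).
\end{equation}

\begin{lemma}\label{descent}
If $H$ is without diffraction then so is each $H^F$.
\end{lemma}

\begin{proof}
Fix $a\in F$ and let $b^\pm(v)$ be the final velocity of the path from $a$ with velocity $v$, for $\pm t\ge0$. It is defined for almost all $v\in\pm C_F$. Apply Lemma \ref{billiard} to $f$ and to $(g\circ b^\pm)f$. This shows that
\[
T_s^{-1}g(P^\pm)T_s\to(g\circ b^\pm)(P^\pm[H_F])
\]
strongly, for every bounded Borel $g$. Hence $(g\circ b^+)(P^+[H_F])$ is a function of $P^-[H_F]$.

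Given $L$, choose a non-empty open $Z\subset F$ such that $\xi+\eta\in O_F$ whenever $\xi\in Z$ and $|\eta|\le L$. Consider the spectral projection defined by $p_F\in Z$ and $H^F\le L^2/2$. It is a function of $P^+[H_F]$ and also a function of $P^-[H_F]$. On its range $P^+[H_F]$ takes values in $C$, where $b^+$ is the identity. So $P^+[H_F]$ and $P^-[H_F]$ commute on this range. As $L$ is arbitrary, (\ref{product}) gives the result.
\end{proof}

\begin{lemma}\label{braid}
Let $\Pi=\{\alpha,\beta\}$ and let $H$ be without diffraction. Then the angle of $C$ is $\pi/m$ for an integer $m\ge2$. The assignment $s_\alpha\mapsto\R_\alpha$, $s_\beta\mapsto\R_\beta$ extends to a representation $w\mapsto\R_w$ of the dihedral group $W$ generated by $s_\alpha,s_\beta$. If $w_0$ is the longest element of $W$ then $\Sc=\R_{w_0}$ on $L^2(-C)$.
\end{lemma}

\begin{proof}
Consider a regular path that starts at $a\in C$ with velocity $v\in-C$. For $t\le0$ it has no reflections. Let $w$ be the product of the reflections for $t\ge0$, and $\R$ the product of the corresponding operators. Lemma \ref{billiard} with $F=C$, for both signs, gives $(\Sc-\R)(e_sf)\to0$ for all $f$ supported near $v$. So, by (\ref{point}),
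\[
\|(g\circ\sigma-g\circ w)f\|=\|g\,\Sc(e_sf)-\Sc(e_s(g\circ w)f)\|\to0 .
\]
Thus $\sigma=w$ almost everywhere near $v$. Now (\ref{point}) with $g=e_s\circ w^{-1}$ shows that $\|(\Sc-\R)(e_sf)\|$ is independent of $s$. Hence $\Sc f=\R f$.

Let $\vartheta$ be the angle of $C$. For $v$ outside finitely many rays, we can choose $a$ so that the path is regular and meets either prescribed wall first. In both cases the walls alternate. By unfolding, the number of reflections is the number of multiples of $\vartheta$ in an open interval of length $\pi$. So the two numbers differ by at most one. Both products of reflections equal $\sigma$ near $v$, so the numbers have the same parity. Call their common value $m$. Then $(s_\alpha s_\beta)^m=1$, so $m\vartheta\in\pi\mathbb Z$. Since $(m-1)\vartheta<\pi$, we have $m\vartheta=\pi$. The two alternating products of $m$ operators $\R_\alpha,\R_\beta$ agree on functions supported near $v$. Their multipliers are real analytic, so they agree everywhere.
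\end{proof}

\section{The functional equation and root systems}

Until Theorem \ref{Converse} we keep the hypotheses of Lemma \ref{braid}. Write $(\R_wf)(w\xi)=c(w,i\xi)f(\xi)$. The functions $c(w,\nu)$ are meromorphic, and $c(s_\gamma w,\nu)=r_\gamma(w\nu)c(w,\nu)$ for $\gamma\in\Pi$. Call $\nu$ \emph{non-resonant} if $z_\gamma(w\nu)\notin\mathbb Z$ for all $w\in W$ and $\gamma\in\Pi$. For such $\nu$ set
\[
u_0=\sum_{w\in W}c(w,\nu)e^{w\nu},\qquad u_\gamma=\frac12\sum_{w\in W}c(w,\nu)\psi_\gamma(w\nu),
\]
\[
U_\nu=\zeta_\beta u_\alpha+\zeta_\alpha u_\beta-\zeta_\alpha\zeta_\beta u_0,\qquad Y_\nu=\big(H+\tfrac12(\nu,\nu)\big)U_\nu .
\]
By (\ref{bessel}), $u_\gamma=\sum_wc(w,\nu)e^{w\nu}\Phi_{z_\gamma(w\nu)}(e^{2\gamma})$. Thus $U_\nu$ and $Y_\nu$ are sums over $w$ of $e^{w\nu}$ times an entire function of $e^{2\alpha}$ and $e^{2\beta}$. Modulo $e^{2\beta}$ we have $U_\nu\equiv u_\alpha$, hence $Y_\nu\equiv0$. Similarly $Y_\nu\equiv0$ modulo $e^{2\alpha}$. Each term of $U_\nu$ decays faster than any exponential when $\alpha$ or $\beta$ tends to $+\infty$. Therefore, for every $N$,
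\begin{equation}\label{Ybound}
|Y_\nu|\le c_N\Theta^{-N}\max_w|e^{w\nu+2\alpha+2\beta}|,
\end{equation}
locally uniformly in $\nu$. The estimate also holds at complex points with $|\operatorname{Im}\alpha|,|\operatorname{Im}\beta|\le\pi/8$, if $\Theta$ is evaluated at the real part.

Let $\mathcal O$ be the set of $\nu\in\fa_{\mathbb C}$ such that
\[
\max_w\operatorname{Re}w\nu+2\alpha+2\beta-\max(\alpha,\beta)<0\quad\text{on }\bar C-\{0\}.
\]
It is a tube over a convex open neighborhood of $0$. By (\ref{Ybound}), $\nu\mapsto V^{-1/2}Y_\nu$ is holomorphic, with values in $L^2(\fa)$, at the non-resonant points of $\mathcal O$.

\begin{lemma}\label{resolvent}
For almost every $\lambda>0$ the limit
\[
G_\lambda(\nu,\nu')=\lim_{\varepsilon\downarrow0}\int Y_\nu\,(H-\lambda-i\varepsilon)^{-1}Y_{\nu'}\,dx
\]
exists for all non-resonant $\nu,\nu'\in\mathcal O$ and is holomorphic there. The integrals are bounded independently of $\lambda$ and $\varepsilon$, locally uniformly in $\nu,\nu'$.
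\end{lemma}

\begin{proof}
Let $\alpha(v)=\beta(v)=-1$. For real $\tau$ the substitution $x\mapsto x+\tau v$ carries $H$ to $H_\tau=\frac12|p|^2+e^{-2\tau}V$. For $|\operatorname{Im}\tau|<\pi/4$ the forms of the $H_\tau$ are closed and sectorial on a fixed domain. So the $H_\tau$ are a holomorphic family (\cite{Kato}, VII.4). If $\operatorname{Im}\tau\ge0$ the numerical range lies in the closed lower half plane. Hence, by analytic continuation, the integral is unchanged if $H$ is replaced by $H_\tau$ and both $Y$'s are evaluated at $x+\tau v$, with $\tau=i\pi/12$.

Let $\operatorname{Im}z>0$ and $(H_\tau-z)u=V^{1/2}g$ in the sense of forms. Pair with $u$ and take imaginary parts. This gives $\frac12\|V^{1/2}u\|^2\le\|g\|\,\|V^{1/2}u\|$. Thus $V^{1/2}(H_\tau-z)^{-1}V^{1/2}$ is holomorphic and of norm at most $2$ in the upper half plane. By Fatou's theorem, applied to a countable dense set of vectors, it has weak boundary values almost everywhere. Now use (\ref{Ybound}).
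\end{proof}

For imaginary non-resonant $\nu,\nu'$ put
\[
B(\nu,\nu')=\int Y_\nu U_{\nu'}\,dx .
\]

\begin{lemma}\label{shell}
There is a $\lambda>0$ such that $G_\lambda$ exists and $B(-i\xi,i\eta)=G_\lambda(-i\xi,i\eta)$ for all $\xi,\eta\in-C$ with $|\xi|^2=|\eta|^2=2\lambda$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(-C)$ put $f_t=e^{-it|\xi|^2/2}f$ and
\[
\mathcal Uf=\frac1{2\pi}\int U_{i\xi}f(\xi)\,d\xi,\qquad \mathcal Yf=\frac1{2\pi}\int Y_{i\xi}f(\xi)\,d\xi .
\]
Then $\frac d{dt}e^{itH}\mathcal Uf_t=ie^{itH}\mathcal Yf_t$, and $\|\mathcal Yf_t\|$ decreases rapidly in $|t|$. We have
\[
U_\nu=\zeta_\alpha\zeta_\beta u_0+\zeta_\beta(u_\alpha-\zeta_\alpha u_0)+\zeta_\alpha(u_\beta-\zeta_\beta u_0).
\]
The last two terms contribute integrals like the last one in (\ref{packet}). These tend to $0$ in $L^2$ as $|t|\to\infty$, by integration by parts in the direction normal to the wall. The first term contributes $\zeta_\alpha\zeta_\beta\sum_w(\R_wf_t)^\vee$. Only $w=1$ survives as $t\to-\infty$, and only $w=w_0$ as $t\to+\infty$. So $e^{itH}\mathcal Uf_t$ tends to $\Omega^-f$ and to $\Omega^+\R_{w_0}f$ respectively. These are equal by Lemma \ref{braid}. Hence
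\begin{equation}\label{null}
\int_{-\infty}^\infty e^{itH}\mathcal Yf_t\,dt=0 .
\end{equation}
Also, for $g\in C_c^\infty(-C)$,
\begin{align*}
\Omega^-g&=\mathcal Ug-i\int_{-\infty}^0e^{itH}\mathcal Yg_t\,dt\\
&=\mathcal Ug-\lim_{\varepsilon\downarrow0}\frac1{2\pi}\int(H-\tfrac12|\eta|^2-i\varepsilon)^{-1}Y_{i\eta}\,g(\eta)\,d\eta .
\end{align*}
Note that $\overline{Y_{i\xi}}=Y_{-i\xi}$. So Lemma \ref{resolvent} and dominated convergence give
\[
\langle\Omega^-g,\mathcal Yf\rangle=\frac1{4\pi^2}\iint d(\xi,\eta)\overline{f(\xi)}g(\eta)\,d\xi\,d\eta,
\]
where $d(\xi,\eta)=(B-G_{|\eta|^2/2})(-i\xi,i\eta)$. This kernel is smooth in $\xi$, with locally bounded derivatives. By (\ref{null}), $\int\langle\Omega^-g_t,\mathcal Yf_t\rangle dt=0$. Fourier inversion in the variable $|\xi|^2/2$ shows that, for almost every $\eta$, $d(\xi,\eta)=0$ on the arc $|\xi|=|\eta|$. Fubini's theorem and the continuity of $B$ and $G_\lambda$ complete the proof.
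\end{proof}

\begin{proposition}\label{integral}
Let $a=2(\alpha,\beta)/|\alpha|^2$. If $a>-4$ then $a$ is a non-positive integer.
\end{proposition}

\begin{proof}
Let $y$ and $y'$ be the unit vectors in $\bar C$ orthogonal to $\alpha$ and to $\beta$ respectively. Then $2\beta=a\alpha-by$ with $b>0$.

We first continue $B$. Call a function of $u\in\mathbb R$ \emph{elementary} if it is a finite sum of terms $e^{\kappa u}h(e^{2u})$, with $h$ entire, and if it decays with its derivatives faster than any exponential at $+\infty$. For such an $f$, $\int e^{su}f(u)du$ is meromorphic in $s$. Each term $ce^{\kappa u}$ of the expansion of $f$ contributes the pole $c/(s+\kappa)$. When there is no pole at $s=0$ we write $\int^*f$ for the value there, and then $\int^*df/du=0$. In the coordinates $\alpha(x),\beta(x)$, the function $Y_\nu U_{\nu'}$ is a finite sum of products of two elementary functions. Applying $\int^*$ in each variable continues $B$ meromorphically to all non-resonant $\nu,\nu'$. Its poles lie on the hyperplanes
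\begin{equation}\label{poles}
(w\nu+w'\nu'+2l\beta,\,y)=0,\qquad (w\nu+w'\nu'+2l\alpha,\,y')=0,
\end{equation}
with $w,w'\in W$ and $l\in\mathbb Z_{\ge0}$.

Fix $\lambda$ as in Lemma \ref{shell} and let $X$ be the set of non-resonant $\nu\in\mathcal O$ with $(\nu,\nu)=-2\lambda$. Write $\nu=i\sqrt{2\lambda}(\cos\phi,\sin\phi)$. If $\operatorname{Im}\phi$ is moved to $0$ then $\operatorname{Re}\nu$ moves to $0$ along a ray. The resonant points are discrete on this conic. So $X$ is connected. By Lemma \ref{shell}, $B=G_\lambda$ on $X\times X$. Thus \emph{$B$ has no poles on $X\times X$.}

Write $\nu=ky+z\alpha$ and $\nu'=k'y+z'\alpha$, and consider the curve
\[
k+k'=b,\qquad z=i\sqrt{2\lambda+k^2}/|\alpha|,\qquad z'=i\sqrt{2\lambda+k'^2}/|\alpha|,
\]
for $k$ near $b/2$. At $k=b/2$ both real parts are $\frac b2y=\frac a2\alpha-\beta$. This vector lies in $\bar C$, so the maximum in the definition of $\mathcal O$ is attained at $w=1$. The function that has to be negative is therefore
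\[
(2+\tfrac a2)\alpha+\beta-\max(\alpha,\beta).
\]
It is negative on $\bar C-\{0\}$ because $a>-4$. So the generic points of the curve are in $X\times X$.

The functions $1,k,z,z'$ are linearly independent on the curve, since $z$ and $z'$ have different branch points. Suppose that a hyperplane (\ref{poles}) contains the curve, and let $y''$ be the vector, $y$ or $y'$, that occurs in its equation. Comparing coefficients gives $w^{-1}y''=w'^{-1}y''=\pm y$, and the sign is $+$ because $b>0$ and $l\ge0$. As $\bar C$ is a fundamental domain for $W$, we get $y''=y$, $w,w'\in\{1,s_\alpha\}$ and $l=1$. So at a generic point of the curve the only possible pole is the one along $k+k'=b$. We compute its residue.

Put $u=\alpha(x)$ and $t=(y,x)$, so that $e^{2\beta}=e^{au-bt}$. Write $\psi_\alpha(\nu)=e^{kt}\varphi_z(u)$. The terms of $U_\nu$ with $w\in\{1,s_\alpha\}$ have an expansion
\[
e^{kt}\varphi_z(u)+e^{(k-b)t}h(u)+\cdots
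\]
in powers of $e^{-bt}$, with $h$ elementary. The corresponding terms of $Y_\nu$ begin with
\[
e^{(k-b)t}\big(\tfrac12|\beta|^2e^{au}\varphi_z+Lh\big),\qquad L=\tfrac12|\alpha|^2(-\partial_u^2+e^{2u})-\tfrac12(k-b)^2-\lambda .
\]
So the residue is a non-zero multiple of $\int^*(\frac12|\beta|^2e^{au}\varphi_z+Lh)\varphi_{z'}$. On the curve $L\varphi_{z'}=0$. Thus $(Lh)\varphi_{z'}$ is the derivative of a Wronskian, whose exponents $a\pm z\pm z'+2j$ are non-zero at a generic point. It contributes nothing. What remains is a non-zero multiple of
\[
\int^*e^{au}K_z(e^u)K_{z'}(e^u)\,du=\frac{2^{a-3}}{\Gamma(a)}\prod_{\pm,\pm}\Gamma\Big(\frac{a\pm z\pm z'}2\Big)
\]
(\cite{GR}, 6.576.4, continued in $a$). Since the residue must vanish, $1/\Gamma(a)=0$.
\end{proof}

We now return to arbitrary dimension.

\begin{theorem}\label{Converse}
Let $\Pi$ be a basis of $\fa$ and let $H=-\frac12\Delta+\sum_{\alpha\in\Pi}c_\alpha e^{2\alpha}$ with $c_\alpha>0$. The following are equivalent.

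1. $\Pi$ is the set of simple roots of a reduced crystallographic root system.

2. There are Borel maps $\sigma:-C\to C$ and $m:-C\to\mathbb C$ such that $(\Sc^{-1}f)(\xi)=m(\xi)f(\sigma\xi)$ for all $f\in L^2(C)$. In terms of Corollary \ref{expansion} this is the functional equation $\Psi^-(\xi)=\overline{m(\xi)}\,\Psi^+(\sigma\xi)$.

3. $H$ is without diffraction.
\end{theorem}

\begin{proof}
Clearly 2 implies (\ref{point}), and so it implies 3. Conversely, assume (\ref{point}) and fix an everywhere positive $f_0\in L^2(C)$. Then 2 holds with $m=(\Sc^{-1}f_0)/(f_0\circ\sigma)$.

Assume 3 and let $\alpha,\beta\in\Pi$ be distinct. By Lemma \ref{descent} the operator for $\{\alpha,\beta\}$ is without diffraction. Let $a=2(\alpha,\beta)/|\alpha|^2$ and $a'=2(\alpha,\beta)/|\beta|^2$, labeled so that $|a|\le|a'|$. Then $aa'<4$, so $|a|<2$. Proposition \ref{integral} implies that $a=0$ or $a=-1$. In either case $a'>-4$. So $a'$ is also a non-positive integer, by the same proposition with $\alpha$ and $\beta$ interchanged. Thus $\Pi$ has a generalized Cartan matrix with positive definite symmetrization. This is 1.

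Assume 1. We may suppose that the root system is irreducible, with Weyl group $W$. We use the following theorem of Kostant (\cite{Kos}, see also \cite{GW}). For each $W$--invariant polynomial $I$ there is a differential operator $D_I$ that commutes with $H$, has coefficients polynomial in the $e^{\alpha}$, and reduces to $I(p)$ when all $e^\alpha$ are set equal to $0$. By Lemma \ref{smooth}, $D_I$ commutes with $e^{-itH}$ on $\mathcal H^\infty$. Let $u=\Omega^\pm f$ with $f\in C_c^\infty(\pm C)$, and let $t\to\pm\infty$. Then $e^\alpha u_t\to0$, and $u_t$ approaches the free evolution of $f^\vee$. Interpolation with the bounds of Lemma \ref{smooth} shows that $(D_I-I(p))u_t\to0$, and that $I(p)u_t$ approaches the free evolution of $(If)^\vee$. Hence $D_I\Omega^\pm f=\Omega^\pm(If)$. So $I(P^+)=I(P^-)$ on every bounded spectral subspace of $H$. The invariants separate the points of $\bar C$. Therefore $P^+=w_0P^-$, with $w_0$ the longest element of $W$, and 3 holds.
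\end{proof}

For the chain $\sum_jp_j^2/2m_j+\sum_je^{2(q_j-q_{j+1})}$, with the center of mass removed, the Cartan numbers of two adjacent bonds are
\[
-\frac{2m_j}{m_j+m_{j+1}}\qquad\text{and}\qquad-\frac{2m_{j+2}}{m_{j+1}+m_{j+2}}.
\]
They are integers only if $m_j=m_{j+1}=m_{j+2}$. This is the example in the Introduction.

\appendix

\section{Two lemmas on adapted functions}

The constructions here are variants of those in \cite{Graf} and \cite{DG}. Let $S\subset\fa-\{0\}$ be any finite set. Let $\mathcal L$ be the set of intersections of hyperplanes $\mu=0$, $\mu\in S$, including $\fa$ itself. For $\fb\in\mathcal L$ let $\pi_\fb$ be the orthogonal projection onto $\fb$.

\begin{lemma}\label{convex}
If $J$ is adapted then there is a smooth function $R$ on $\fa$ with the following properties.

1. For some $\delta>0$ and all $\mu\in S$, $\partial_\mu R=0$ where $|\mu|\le\delta$.

2. $-R''\le J''\le R''$.

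3. $R(x)\to\infty$ as $|x|\to\infty$. The functions $\nabla R$ and $\tilde R=R-x\cdot\nabla R$ are bounded with all of their derivatives, and $x\cdot R''x=-x\cdot\nabla\tilde R$ is bounded.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ put
\[
\varepsilon_\fb=\varepsilon^{1+\dim\fb},\qquad R_\fb(x)=(|\pi_\fb x|^2+\varepsilon_\fb)^{1/2},\qquad R_*=\max_{\fb\in\mathcal L}R_\fb .
\]
The function $R_*$ is convex and Lipschitz. Suppose that the maximum at $x$ is attained at $\fb$. Comparison with $R_\fa$ gives $\operatorname{dist}(x,\fb)^2\le\varepsilon_\fb$. Suppose also that $\mu(x)^2\le\varepsilon_\fa$ and that $\mu$ does not vanish on $\fb$, and let $\mathfrak c=\fb\cap\ker\mu$. Then $\operatorname{dist}(x,\mathfrak c)^2\le M\varepsilon_\fb$, with $M$ depending only on $S$. So for small $\varepsilon$,
\[
R_{\mathfrak c}(x)^2\ge|x|^2+(\varepsilon^{-1}-M)\varepsilon_\fb>R_\fb(x)^2,
\]
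which is a contradiction. Hence $\partial_\mu R_*=0$ where $\mu^2<\varepsilon_\fa$. Let $R=R_**\eta$, where $\eta\ge0$ is smooth, of integral one and of sufficiently small support. Then 1 holds.

Almost every point lies in one of the open sets on which a single $R_\fb$ is the maximum. On compact sets $R_\fb''\ge\delta\pi_\fb$, and $R_*''$ is a positive matrix valued measure. So for each $x\in\supp J$ there is a $\fb$ with $\operatorname{dist}(x,\fb)\le2\sqrt\varepsilon$ and $R''(x)\ge\delta|\mathcal L|^{-1}\pi_\fb$. Since $\fb^\perp$ is spanned by elements of $S$, we have $J''(x)=\pi_\fb J''(x)\pi_\fb$ if $\varepsilon$ is small. So 2 holds after $R$ is multiplied by a large constant.

Finally, both $R_*-(1+|x|^2)^{1/2}$ and $\tilde R_*=R_*-x\cdot\nabla R_*$ are $O((1+|x|)^{-1})$. Before rescaling,
\[
\tilde R=\tilde R_**\eta-\sum_j(\partial_jR_*)*(x_j\eta).
\]
Thus $\tilde R$ is bounded and its derivatives of positive order are $O((1+|x|)^{-1})$. This implies 3.
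\end{proof}

\begin{lemma}\label{bumps}
If $Z$ is a compact subset of an open set $O\subset\fa$ then there is an adapted function that is $1$ on $Z$ and is supported in $O$. The complex span of the adapted functions is dense in $C_0(\fa)$.
\end{lemma}

\begin{proof}
Let $v\in Z$ and let $\fb$ be the smallest element of $\mathcal L$ that contains $v$. Let $R$ be given by Lemma \ref{convex} for the space $\fb^\perp$, the set $S\cap\fb^\perp$ and $J=0$. Consider
\[
j_1(\pi_\fb x)\,j_2\big(R((x-\pi_\fb x)/\varepsilon)\big),
\]
where $j_1,j_2\ge0$ are smooth, compactly supported, and non-zero at $v$ and at $R(0)$ respectively. If $\varepsilon$ and $\supp j_1$ are small then this function is supported in $O$, away from the hyperplanes that do not contain $v$. So it is adapted, and it is positive at $v$. Take a finite sum of such functions that is positive on $Z$, and compose it with a suitable smooth function of one variable. This proves the first assertion. The adapted functions form an algebra, so the second follows from the Stone--Weierstrass theorem.
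\end{proof}

\end{document}
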